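\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wb}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Congruences without cohomology]{Congruences for rational points
without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fakhruddin and Rajan comparing,
modulo $|k|$, the numbers of rational points in the fibres of two families
over a finite field $k$ whose generic fibres have the same Chow group of
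zero cycles. The congruence is traced to the multiplicity that a cycle
acquires under pullback by a partial Frobenius morphism. We use only basic
intersection theory and the rationality of the zeta function; over a prime
field the latter is not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be a field of characteristic $p$ with $q$ elements. This note gives
a new proof of the following theorem of Fakhruddin and Rajan
\cite[Theorem 1.1]{FR}.

\begin{thm}\label{thm:main}
Let $X_1$, $X_2$ and $Y$ be smooth irreducible varieties over $k$. Suppose
given proper dominant morphisms $f_i:X_i\to Y$, with generic fibres $Z_i$,
and a dominant $Y$-morphism $g:X_1\to X_2$ for which
\[
g_*:CH_0\big((Z_1)_{\wb{k(X_1)}}\big)_{\Q}\longrightarrow
CH_0\big((Z_2)_{\wb{k(X_1)}}\big)_{\Q}
\]
is an isomorphism. Then every $y\in Y(k)$ satisfies
\[
|f_1^{-1}(y)(k)|\equiv |f_2^{-1}(y)(k)| \pmod q .
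\]
\end{thm}

The fibres, including the generic ones, may be singular, and the morphisms
need not be flat or projective. The case $X_2=Y$ is
\cite[Corollary 1.2]{FR}:

\begin{cor}\label{cor:one}
If $X$ and $Y$ are smooth irreducible varieties over $k$ and the generic
fibre $Z$ of a proper dominant morphism $f:X\to Y$ satisfies
$CH_0(Z_{\wb{k(X)}})_{\Q}=\Q$, then the number of rational points in the
fibre over any $y\in Y(k)$ is $1$ modulo $q$.
\end{cor}

For $Y$ a point this is Esnault's theorem \cite{E1}. Applied to a universal
family of complete intersections, it yields the extension of the
Chevalley--Warning theorem given in \cite{FR}.

\subsection{}
Esnault's proof uses rigid cohomology. The proof in \cite{FR} constructs an
action of proper correspondences on $\ell$-adic cohomology, and then appeals
to Poincar\'e duality, de Jong's alterations, Deligne's integrality theorem
and the Grothendieck--Lefschetz trace formula. Later work on congruences of
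this kind for singular varieties uses $\ell$-adic cohomology
\cite{E2,E3,F} or Witt vector cohomology \cite{BBE,CR}.

The earlier work closest to ours is that of Kahn \cite{K1}, who treats smooth
projective varieties by means of birational motives and, as we do, regards
point counts as intersection numbers with Frobenius. His argument uses
alterations, Jannsen's semisimplicity theorem and, for an integrality
statement, a Weil cohomology. A second version, also for smooth projective
varieties and based on numerical motives, is in \cite{K2}.

\subsection{}
Our proof rests on one observation. If a subvariety of $X\times X$ does not
dominate the first factor, then its pullback under the $q^r$-Frobenius of that
factor is divisible by $q^r$ \emph{as a cycle}
(Proposition~\ref{prop:div}). This follows from a comparison of degrees of
function fields, so the singularities of the subvariety are irrelevant and
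nothing has to be resolved. Applied to a decomposition of the diagonal, it
gives an integer $N>0$ such that
\begin{equation}\label{eq:weak}
N\big(|f_1^{-1}(y)(k_r)|-|f_2^{-1}(y)(k_r)|\big)\equiv 0\pmod{q^r}
\quad\text{for all } r\geq 1,
\end{equation}
where $k_r$ is the extension of $k$ of degree $r$. Since $N$ does not depend
on $r$, the rationality of the zeta function allows us to remove it.

The inputs are thus the refined Gysin maps of Fulton and MacPherson
\cite[Chapter 6]{Fu}, which \cite{FR} also needs, and the rationality theorem,
which is a formal consequence of the trace formula but was first proved
without it by Dwork \cite{D}. When $k$ is a prime field, intersection theory
alone suffices. It also suffices, over any finite field, for the existence of
a rational point in Corollary~\ref{cor:one} (Remark~\ref{rem:prime}).

Several of the ideas used below are borrowed. Counting points by intersecting
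with the graph of Frobenius goes back to Weil. The decomposition of the diagonal
is due to Bloch and Bloch--Srinivas \cite{B,BS}; the relative form in
Lemma~\ref{lem:dec}, with its multisection $W$, is that of \cite[\S3.1]{FR}.
Lemma~\ref{lem:den} is a classical argument of Fatou type; compare \cite{A} and
\cite[Lemma 2.8]{Kl}. Both lemmas are proved here in full. Finally,
Proposition~\ref{prop:div} is a variant of the familiar fact that Frobenius
pullback multiplies cycles of codimension $c$ by $q^c$; we know of no earlier
use of it for these congruences.

\section{Intersections with Frobenius}

\subsection{}\label{sec:gysin}
Schemes are separated and of finite type over $k$ unless another field is
indicated, varieties are integral, and subvarieties are closed. Chow groups
have integer coefficients unless they carry the subscript $\Q$. The
projections of a product are denoted by $p_1$ and $p_2$.

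For morphisms $a,b:T\to X$, let $\{a=b\}\subset T$ be the scheme-theoretic
inverse image of the diagonal $\Delta_X$ under $(a,b)$. If $X$ is a smooth
variety of dimension $n$, then $\Delta_X\subset X\times X$ is a regular
embedding, and it has a refined Gysin map \cite[\S6.2]{Fu}, which we write as
\[
CH_j(T)\longrightarrow CH_{j-n}(\{a=b\}),\qquad
\alpha\longmapsto [a=b]\cdot\alpha .
\]
Here $T$ is an arbitrary scheme. We need three standard facts about this map.

\begin{enumerate}
\item Let $h:T'\to T$ be a morphism. If $h$ is proper, then
\[
h_*([ah=bh]\cdot\alpha')=[a=b]\cdot h_*\alpha' ,
\]
and if $h$ is flat of constant relative dimension, then
\[
h^*([a=b]\cdot\alpha)=[ah=bh]\cdot h^*\alpha .
\]
See \cite[Theorem 6.2]{Fu}.
\item If $a',b':T\to X'$ are morphisms to a second smooth variety, then the
operations $[a=b]$ and $[a'=b']$ commute \cite[Theorem 6.4]{Fu}.
\item If $T$ is equidimensional and $\{a=b\}\subset T$ is a regular embedding
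of codimension $n$, then $[a=b]\cdot[T]$ is the fundamental class of
$\{a=b\}$. Indeed, the normal cone is then the whole pullback of the normal
bundle of $\Delta_X$ \cite[\S\S6.1--6.2]{Fu}.
\end{enumerate}

In view of (1), we omit pushforwards along closed embeddings from the notation.
To apply (3), recall that the graph of any morphism $T\to X$ is regularly
embedded in $X\times T$ with codimension $n$, being a section of the smooth
projection to $T$.

\subsection{}
Fix $r\geq1$ and put $Q=q^r$. For any scheme $T$, let $F:T\to T$ be the
identity on the underlying space and the $Q$-th power map on functions. It is
a $k$-morphism and a universal homeomorphism, and it commutes with all
$k$-morphisms. The fixed scheme $T^F=\{F=\id\}$ is finite and reduced, of
degree $|T(k_r)|$ over $k$: in affine coordinates it is cut out on $T$ by the
separable equations $t_i^Q=t_i$.

Let $X$ be a smooth variety of dimension $n$. A finite reduced subscheme of
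$X$ is regularly embedded with codimension $n$, so (3) gives
\begin{equation}\label{eq:fix}
[F=\id]\cdot[X]=[X^F].
\end{equation}
Moreover $F:X\to X$ is finite and flat of degree $Q^n$. So is its base change,
the \emph{partial Frobenius}
\[
\Phi=F\times\id:X\times X\longrightarrow X\times X .
\]

For the rest of this section, fix a proper morphism $f:X\to Y$ and a point
$y\in Y(k)$, and write $X_y=f^{-1}(y)$. The scheme $\Phi^{-1}(X\times_YX)$
meets the diagonal $\Delta_X\cong X$ in
\[
\{fF=f\}=f^{-1}(Y^F).
\]
This is a disjoint union of finitely many fibres of $f$, each proper over $k$,
and $X_y$ is one of them. A class in $CH_0(f^{-1}(Y^F))$ therefore has a
well-defined component on $X_y$, whose degree over $k$ we denote by $\deg_y$.

\begin{defn}
The homomorphism $L_r:CH_n(X\times_YX)\to\Z$ is given by
\[
L_r(\alpha)=\deg_y\big([p_1=p_2]\cdot\Phi^*\alpha\big),
\]
where $\Phi^*$ is flat pullback to $\Phi^{-1}(X\times_YX)$.
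\end{defn}

\subsection{}
Both sides of the desired congruence come from a single computation. Let $X'$
be another smooth variety proper over $Y$, and let $g:X\to X'$ be a
$Y$-morphism; it is automatically proper. Suppose that $W\subset X$ is a
subvariety such that $g|_W:W\to X'$ is dominant and generically finite of
degree $d$. Put
\[
\pi_W=[gp_1=gp_2]\cdot[X\times W]\in CH_n(X\times_{X'}W).
\]
We also regard $\pi_W$ as a class on $X\times_YX$, which contains
$X\times_{X'}W$ as a closed subscheme.

\begin{lem}\label{lem:count}
We have $L_r(\pi_W)=d\,|X'_y(k_r)|$ and $L_r([\Delta_X])=|X_y(k_r)|$.
\end{lem}

\begin{proof}
Note that $\Phi^{-1}(X\times W)=X\times W$, and that the subscheme
$\{p_1=p_2\}$ of $X\times W$ is the graph of the inclusion $W\subset X$. We
identify this graph with $W$. Using (1), (2) and (3) in turn, we get
\begin{align*}
[p_1=p_2]\cdot\Phi^*\pi_W
&=[p_1=p_2]\cdot[Fgp_1=gp_2]\cdot[X\times W]\\
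&=[Fgp_1=gp_2]\cdot[p_1=p_2]\cdot[X\times W]\\
&=[Fg=g]\cdot[W].
\end{align*}
By (1) and by \eqref{eq:fix} for $X'$,
\[
g_*\big([Fg=g]\cdot[W]\big)=[F=\id]\cdot g_*[W]=d\,[(X')^F].
\]
As $g$ is a morphism over $Y$, the map $g_*$ preserves $\deg_y$. The part of
$(X')^F$ above $y$ is $(X'_y)^F$, which has degree $|X'_y(k_r)|$. This proves
the first formula. The second is the case $X'=W=X$ and $g=\id$, in which
$\pi_W=[\Delta_X]$ by (3).
\end{proof}

\subsection{}
We now come to the source of the divisibility.

\begin{prop}\label{prop:div}
Let $\G\subset X\times X$ be a subvariety such that $p_1(\G)$ is not dense in
$X$. Then the cycle $\Phi^*[\G]$ is divisible by $Q$. In particular, if $\G$
has dimension $n$ and lies in $X\times_YX$, then $q^r$ divides $L_r([\G])$.
\end{prop}

\begin{proof}
Let $\G'$ be the reduced scheme underlying
$\Phi^{-1}(\G)=X\times_{F,X}\G$. It is a variety because $\Phi$ is a
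homeomorphism. Write $\Phi^*[\G]=m[\G']$ and $e=[k(\G'):k(\G)]$. Since $\Phi$
is finite and flat of degree $Q^n$, we have $\Phi_*\Phi^*[\G]=Q^n[\G]$, that
is,
\[
me=Q^n .
\]

Let $D\subset X$ be the closure of $p_1(\G)$, with its reduced structure. As
$F$ is the identity on points and $\G'$ is reduced, $\G'$ is a closed subscheme
of $D\times_{F,D}\G$. Passing to the fibre over the generic point of $\G$, we
see that $k(\G')$ is a quotient of $k(D)\otimes_{F,k(D)}k(\G)$. Hence
\[
e\leq[k(D):k(D)^Q]=Q^{\dim D}\leq Q^{n-1},
\]
where the equality holds because $k$ is perfect. Thus $m$ is a power of $p$
which is at least $Q$, so $Q$ divides $m$.

For the last assertion, $L_r([\G])$ is $m$ times the integer
$\deg_y([p_1=p_2]\cdot[\G'])$.
\end{proof}

\section{Proof of the main theorem}

\subsection{}
Assume the hypotheses of Theorem~\ref{thm:main}. We apply the previous section
with $X=X_1$, $X'=X_2$ and $n=\dim X_1$. For $W\subset X_1$ we take the closure
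of a closed point of the generic fibre of $g$, so that $d=[k(W):k(X_2)]$.

\begin{lem}\label{lem:dec}
There is an integer $M>0$ and a relation
\begin{equation}\label{eq:dec}
M\big(d\,[\Delta_{X_1}]-\pi_W\big)=\sum_j m_j[\G_j]
\quad\text{in } CH_n(X_1\times_YX_1),
\end{equation}
where the $m_j$ are integers and the $\G_j$ are subvarieties for which
$p_1(\G_j)$ is not dense in $X_1$.
\end{lem}

\begin{proof}
Put $K=k(X_1)$. The generic fibre of $p_1:X_1\times_YX_1\to X_1$ is $(Z_1)_K$.
Taking closures identifies its closed points and its integral curves with the
subvarieties of $X_1\times_YX_1$, of dimension $n$ and $n+1$ respectively,
which dominate the first factor. This identification preserves function fields
and orders of vanishing. Restriction to the generic fibre therefore defines a
map
\[
\rho:CH_n(X_1\times_YX_1)\longrightarrow CH_0((Z_1)_K)
\]
whose kernel is generated by the subvarieties which do not dominate the first
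factor. So we must show that $z=\rho(d[\Delta_{X_1}]-\pi_W)$ is torsion.

The diagonal restricts to the tautological point $\eta\in Z_1(K)$. To restrict
$\pi_W$, choose a dense open set $U\subset X_1$ on which $g$ is flat. The
subscheme $U\times_{X_2}W\subset U\times W$ is the inverse image of the graph
of $g|_W$ under the flat map $g\times\id:U\times W\to X_2\times W$. It is thus
regularly embedded with codimension $\dim X_2$, and by (1) and (3) of
\S\ref{sec:gysin} its fundamental class is the restriction of $\pi_W$ over
$U$. Consequently $\rho(\pi_W)$ is the class of
\[
\Spec K\times_{X_2}W=\Spec\big(K\otimes_{k(X_2)}k(W)\big).
\]
This scheme is finite of degree $d$ over $K$, and $g$ maps it to the rational
point $g(\eta)\in Z_2(K)$. Hence $g_*z=d[g(\eta)]-d[g(\eta)]=0$.

By the hypothesis on $g_*$, a positive multiple of $z$ is rationally equivalent
to zero over $\wb K$, and so already over some finite extension $K'$ of $K$.
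Extension of scalars to $K'$ followed by pushforward is multiplication by
$[K':K]$. Therefore $z$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply $L_r$ to \eqref{eq:dec}. By Lemma~\ref{lem:count}, the left side becomes
\[
Md\,\big(|f_1^{-1}(y)(k_r)|-|f_2^{-1}(y)(k_r)|\big).
\]
By Proposition~\ref{prop:div}, the right side becomes a multiple of $q^r$. The
relation \eqref{eq:dec} does not involve $r$, so \eqref{eq:weak} holds with
$N=Md$. The theorem now follows from Lemma~\ref{lem:den} below, applied to
$V_i=f_i^{-1}(y)$.
\end{proof}

\subsection{}
It remains to remove the factor $N$. Dwork's theorem \cite{D} states that, for
every scheme $V$ of finite type over $k$, the power series
$\exp\big(\sum_{r\geq1}|V(k_r)|\,t^r/r\big)$ belongs to $\Q(t)$.

\begin{lem}\label{lem:den}
Let $V_1,V_2$ be schemes over $k$ and put $a_r=|V_1(k_r)|-|V_2(k_r)|$. If
there is an integer $N>0$ such that $q^r$ divides $Na_r$ for all $r\geq1$, then
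$q$ divides $a_1$.
\end{lem}

\begin{proof}
Taking logarithmic derivatives in Dwork's theorem gives a finite, possibly
empty, sum
\[
a_r=\sum_j c_j\lambda_j^r\qquad(r\geq1),
\]
with nonzero integers $c_j$ and distinct nonzero $\lambda_j\in\wb{\Q}_p$. Let
$v$ be the valuation of $\wb{\Q}_p$ with $v(q)=1$, so that
$v(a_r)\geq r-v(N)$. Fix $j$ and write
$P(t)=\prod_{i\neq j}(t-\lambda_i)=\sum_{s\geq0}b_st^s$. Then
\[
c_jP(\lambda_j)\,\lambda_j^r=\sum_s b_s\,a_{r+s}.
\]
The right side has valuation at least $r-C$, with $C$ independent of $r$, and
$c_jP(\lambda_j)\neq0$. Dividing valuations by $r$ and letting $r$ tend to
infinity, we find $v(\lambda_j)\geq1$. This holds for every $j$, so
$v(a_1)\geq1$.
\end{proof}

\begin{rem}\label{rem:prime}
That $p$ divides $a_1$ can be seen without Dwork's theorem. Take for $r$ a
power of $p$ so large that $q^r\nmid N$; then $p$ divides $a_r$. The $p$-group
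$\mathrm{Gal}(k_r/k)$ acts on $V_i(k_r)$ with fixed set $V_i(k)$, so
$a_1\equiv a_r\equiv0\pmod p$. Thus intersection theory alone gives
Theorem~\ref{thm:main} modulo $p$, which is the whole theorem when $q=p$. For
any $q$, it shows that the fibres in Corollary~\ref{cor:one} have a rational
point.
\end{rem}

\section{Further questions}

Our argument works directly with point counts. It does not reprove the
statements on eigenvalues of Frobenius in individual cohomology groups obtained
in \cite{FR,E2}, since eigenvalues can cancel in the zeta function. It uses the
smoothness of $X_1$ and $X_2$, though not that of $Y$, and we have not
considered the extension to quotients by finite groups mentioned in a remark in
\cite[\S3.1]{FR}.

\smallskip
Remark~\ref{rem:prime} suggests the following:

\begin{ques}
When $q\neq p$, can the factor $N$ in \eqref{eq:weak} be removed by an argument
with cycles alone?
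\end{ques}

Esnault \cite{E3} has proved an analogue of Corollary~\ref{cor:one} for regular
models over the ring of integers of a $p$-adic field. The total space then has
no Frobenius morphism, so Proposition~\ref{prop:div} is not available.

\begin{ques}
Does that congruence also have a proof using only intersection theory and the
rationality of the zeta function?
\end{ques}

\end{document}
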